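\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uxb}{\underline{x}\grave{}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\xg}{{x\grave{}}}

\begin{document}

\title{Uniqueness of integration over the supersphere\\ using induction on the fermionic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier, De Bie and Sommen proved that, in every superdimension, the Pizzetti integral is up to a constant the only $SO(m)\times Sp(2n)$-invariant integral over the supersphere for which spherical harmonics of different degree are orthogonal. We give a short, self-contained proof by removing one pair of anti-commuting variables at a time. The proof uses no representation theory, treats all superdimensions alike, and shows that the invariance hypothesis can be dropped.
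\end{abstract}

\textbf{MSC 2020 :} 58C50, 33C55\\
\noindent
\textbf{Keywords :} superspace, supersphere, Pizzetti formula, spherical harmonics

\section{Introduction}

Harmonic analysis on a superspace with $m\ge1$ commuting and $2n$ anti-commuting variables is built on a super Laplace operator $\Delta$ and a quadratic polynomial $x^2$. Many of its formulas are the classical ones with the dimension replaced by the superdimension $M=m-2n$. In this spirit De Bie and Sommen \cite{DS} took Pizzetti's formula \cite{Piz} as the definition of the integral of a polynomial $f$ over the supersphere $x^2=-1$:
\begin{equation}
\label{Pizzetti}
\int_{SS} f=\sum_{k=0}^{\infty}(-1)^k\frac{2\pi^{M/2}}{4^k\,k!\,\Gamma(k+M/2)}(\Delta^k f)(0).
\end{equation}
De Bie, Eelbode and Sommen \cite{DES} characterized this functional for $M\notin-2\mN=\{0,-2,-4,\ldots\}$. It is, up to a constant, the only one that vanishes on the multiples of $x^2+1$, is invariant under $SO(m)\times Sp(2n)$, and makes spherical harmonics of different degree orthogonal. Their proof relies on the Fischer decomposition in superspace, which fails when $M\in-2\mN$.

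This left two problems, both solved by Coulembier, De Bie and Sommen in \cite{CDS}:
\begin{itemize}
\item \textbf{P1}: express (\ref{Pizzetti}) as an integral against $\delta(x^2+1)$ (\cite[theorem 8]{CDS})
\item \textbf{P2}: show that the characterization holds for every $M$ (\cite[theorem 12]{CDS}).
\end{itemize}
Our purpose is a simpler proof of the second result, the uniqueness theorem of \cite{CDS}. We prove the first one along the way. The Cauchy formulas and the Radon transform of \cite{CDS} are neither used nor discussed.

The solution of \textbf{P2} in \cite{CDS} starts by classifying all invariant functionals on the supersphere, using the irreducible components of the polynomials under $SO(m)\times Sp(2n)$ and Schur's lemma. It then constructs two bases of this $(n+1)$-dimensional space, proves that certain special polynomials $f_{k,p,q}$ are not divisible by $x^2$, and applies a refined orthogonality theorem for these polynomials from \cite{DES}. Later, Coulembier \cite[theorem 4.1]{Cou} obtained a different characterization, on smooth functions, in which orthogonality is replaced by invariance under $\mathfrak{osp}(m|2n)$. That proof also begins with the functionals invariant under $\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$, and then solves a differential equation for their weight.

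None of these tools is needed below. The idea is that if $H_k$ and $H_l$ are spherical harmonics not containing the anti-commuting variables $\xg_{2j-1}$ and $\xg_{2j}$, then
\[
\xg_{2j-1}\xg_{2j}\,H_kH_l=(H_k\,\xg_{2j-1})(\xg_{2j}\,H_l)
\]
is again a product of two spherical harmonics, with the same difference of degrees. So inserting the factor $\xg_{2j-1}\xg_{2j}$ turns a functional with the orthogonality property into one on a superspace with two variables fewer, and we can use induction on $n$. The group plays no role in this argument, so the theorem we obtain has one hypothesis fewer than the one in \cite{CDS}.

In section \ref{prelim} we fix the notation and recall two classical facts about $\mR^m$. In section \ref{standard} we show that the distributional integral is given by (\ref{Pizzetti}) and has the three properties above. Section \ref{unique} contains the proof of uniqueness.

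\section{Preliminaries}
\label{prelim}

Throughout, $m\ge1$ and $n\ge0$. Let $\cP=\mR[x_1,\ldots,x_m]\otimes\Lambda_{2n}$, where $\Lambda_{2n}$ is the Grassmann algebra generated by $\xg_1,\ldots,\xg_{2n}$. We call $\xg_{2j-1},\xg_{2j}$ the $j$th pair and put
\[
\omega_j=\xg_{2j-1}\xg_{2j},\qquad \theta=\sum_{j=1}^n\omega_j,\qquad r^2=\sum_{i=1}^m x_i^2,\qquad x^2=\theta-r^2 .
\]
The $\omega_j$ are central and satisfy $\omega_j^2=0$, so $\theta^n=n!\,\omega_1\cdots\omega_n$ and $\theta^{n+1}=0$. The group $Sp(2n)$ consists of the linear substitutions of the $\xg_j$ that fix $\theta$. The Berezin integral $\int_B$ is $\pi^{-n}$ times the coefficient of $\omega_1\cdots\omega_n$. With the signs of \cite{CDS}, the super Laplace operator is
\[
\Delta=4\sum_{j=1}^n\partial_{\xg_{2j-1}}\partial_{\xg_{2j}}-\sum_{i=1}^m\partial_{x_i}^2,
\qquad\mbox{so that}\quad \Delta\omega_j=-4,\quad \Delta r^2=-2m.
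\]
The space $\cH_k$ of spherical harmonics of degree $k$ consists of the homogeneous polynomials of degree $k$ annihilated by $\Delta$. We put $\cH_k=0$ for $k<0$, and write $\cH_k\cH_l$ for the span of the products $H_kH_l$ with $H_k\in\cH_k$, $H_l\in\cH_l$. In (\ref{Pizzetti}), the value at $0$ means the constant term, and $1/\Gamma$ is zero at the poles of $\Gamma$.

We consider the following properties of a linear functional $\phi:\cP\to\mR$:
\begin{itemize}
\item[(i)] $\phi(x^2f)=-\phi(f)$ for all $f\in\cP$
\item[(ii)] $\phi(f(g\cdot x))=\phi(f(x))$ for all $f\in\cP$ and $g\in SO(m)\times Sp(2n)$
\item[(iii)] $\phi(\cH_k\cH_l)=0$ whenever $k\neq l$.
\end{itemize}
The functionals with (i) and (ii) form the space called $I_{m|2n}$ in \cite{CDS}.

Let $d\sigma$ be the surface measure on $\mS^{m-1}$ (counting measure if $m=1$), with total mass $\sigma_m$. We use two classical facts about the commuting variables.

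First, every element of $\mR[x_1,\ldots,x_m]$ is a sum of terms $r^{2s}h$ with $h$ homogeneous and harmonic (\cite[chapter IV, theorem 2.1]{SW}). Indeed, multiplication by $r^2$ is adjoint to $\sum_i\partial_{x_i}^2$ for the inner product $(p(\partial)q)(0)$. Hence every homogeneous polynomial is a harmonic one plus a multiple of $r^2$, and one iterates.

Second, for $\alpha\in\mN^m$,
\begin{equation}
\label{moments}
\int_{\mS^{m-1}}\uxi^{2\alpha}\,d\sigma=\frac{2\pi^{m/2}\,c_\alpha}{\Gamma(|\alpha|+m/2)},
\qquad c_\alpha=\prod_{i=1}^m\frac{(2\alpha_i)!}{4^{\alpha_i}\alpha_i!}.
\end{equation}
This follows by computing $\int_{\mR^m}\ux^{2\alpha}e^{-r^2}dV=\pi^{m/2}c_\alpha$ in polar co-ordinates (see \cite{Fol}).

\section{The distributional integral over the supersphere}
\label{standard}

From now on the symbol $\int_{SS}$ has the following meaning, taken from \cite{CDS}.

\begin{definition}
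For $f\in\cP$,
\[
\int_{SS}f=2\int_{\mR^m}dV\int_B\delta(x^2+1)f,
\qquad\mbox{where}\quad
\delta(x^2+1)=\sum_{j=0}^n\frac{\theta^j}{j!}\,\delta^{(j)}(1-r^2).
\]
\end{definition}

In the co-ordinates $\ux=\sqrt t\,\uxi$, with $\uxi\in\mS^{m-1}$, we have $2\,dV=t^{m/2-1}dt\,d\sigma$. The definition therefore reads
\begin{equation}
\label{closed}
\int_{SS}f=\int_{\mS^{m-1}}d\sigma\int_B\sum_{j=0}^n\frac{\theta^j}{j!}\,
\partial_t^j\left[t^{m/2-1}f(\sqrt t\,\uxi,\uxb)\right]_{t=1}.
\end{equation}
In particular
\begin{equation}
\label{top}
\int_{SS}\omega_1\cdots\omega_n=\pi^{-n}\sigma_m\neq0 .
\end{equation}

The solution of \textbf{P1} is the calculation of \cite{CDS}, which we carry out on monomials.

\begin{theorem}
\label{intPiz}
Formula (\ref{Pizzetti}) holds for every $f\in\cP$.
\end{theorem}

\begin{proof}
Let $f$ be a monomial. If $f$ has an odd exponent in some $x_i$, or contains exactly one variable of some pair, then (\ref{closed}) vanishes. So does the right-hand side of (\ref{Pizzetti}), because $\Delta$ only removes factors $x_i^2$ and $\omega_j$.

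Otherwise $f$ is, up to sign, $\ux^{2\alpha}$ times a product of $b$ distinct $\omega_j$. Put $a=|\alpha|$ and $k=a+b$. Only the term $j=n-b$ contributes to (\ref{closed}), and by (\ref{moments}) it equals
\[
\frac{2\pi^{m/2}c_\alpha}{\Gamma(a+m/2)}\cdot\pi^{-n}\cdot\frac{\Gamma(a+m/2)}{\Gamma(a+m/2-n+b)}
=\frac{2\pi^{M/2}c_\alpha}{\Gamma(k+M/2)}.
\]
In (\ref{Pizzetti}) only the $k$th term contributes. It has the same value, since the multinomial theorem gives $\frac{1}{k!}(-\Delta/4)^kf=c_\alpha$.
\end{proof}

The next properties are known from \cite{DS,DES,CDS}. They can be read off from the two expressions for the integral.

\begin{proposition}
\label{exist}
The functional $\int_{SS}$ satisfies (i), (ii) and (iii).
\end{proposition}

\begin{proof}
(i) Write $Tu=\sum_{j=0}^n\theta^ju^{(j)}(1)/j!$ for the sum in (\ref{closed}). The Leibniz rule and $\theta^{n+1}=0$ give $T((t-1)u)=\theta\,Tu$. So $T$ annihilates the multiples of $\theta-(t-1)=x^2+1$.

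(ii) Rotations preserve $d\sigma$. Elements of $Sp(2n)$ fix $\theta$, hence $\omega_1\cdots\omega_n$, hence $\int_B$. So (\ref{closed}) is invariant.

(iii) Let $H_k\in\cH_k$ and $H_l\in\cH_l$. Since $\Delta$ preserves Grassmann parity, we may assume that $H_k$ is even or odd. By the Leibniz rule and $\Delta H_k=\Delta H_l=0$, the polynomial $\Delta(H_kH_l)$ is a linear combination of products of a first derivative of $H_k$ with a first derivative of $H_l$. Derivatives commute with $\Delta$, so
\[
\Delta(\cH_k\cH_l)\subset\cH_{k-1}\cH_{l-1}.
\]
The only term of (\ref{Pizzetti}) that can contribute for $H_kH_l$ is the one containing $\Delta^s$ with $2s=k+l$. If $k\neq l$ then $s>\min(k,l)$, so $\Delta^s(H_kH_l)\in\cH_{k-s}\cH_{l-s}=0$.
\end{proof}

\section{Uniqueness of the integral over the supersphere}
\label{unique}

We show that a functional with (i) and (iii) is determined by a single value.

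\begin{lemma}
\label{key}
If a linear functional $\phi:\cP\to\mR$ satisfies (i), (iii) and $\phi(\omega_1\cdots\omega_n)=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, with $m$ fixed.

First we show that $\phi(\omega_j\cP)=0$ for $1\le j\le n$; for $n=0$ there is nothing to show. Let $\cP'\subset\cP$ consist of the polynomials that do not contain the $j$th pair. This is the polynomial algebra of a superspace with $n-1$ pairs, in which $\Delta$ acts by restriction and $x^2$ is replaced by $x^2-\omega_j$. Define $\psi(f)=\phi(\omega_jf)$ for $f\in\cP'$. Then $\psi$ satisfies (i), because $\omega_j(x^2-\omega_j)=\omega_jx^2$. It satisfies (iii), because for spherical harmonics $H_k,H_l\in\cP'$ of degrees $k\neq l$ we have $H_k\,\xg_{2j-1}\in\cH_{k+1}$ and $\xg_{2j}H_l\in\cH_{l+1}$, so that
\[
\psi(H_kH_l)=\phi\big((H_k\,\xg_{2j-1})(\xg_{2j}H_l)\big)=0.
\]
It also vanishes on $\prod_{i\neq j}\omega_i$. By induction $\psi=0$, and the claim follows since $\omega_j\cP=\omega_j\cP'$.

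Together with (i), this shows that $\phi$ vanishes on the ideal $J$ generated by $x^2+1$ and the $\omega_j$. Note that $r^2\equiv1$ modulo $J$. So, modulo $J$, every polynomial is a sum of products $h\eta$, where $h\in\mR[x_1,\ldots,x_m]$ is homogeneous and harmonic and $\eta$ is a Grassmann monomial containing at most one variable of each pair. Each term $\partial_{\xg_{2j-1}}\partial_{\xg_{2j}}$ of $\Delta$ annihilates $\eta$, so $h\eta$ is a spherical harmonic. By (iii) with $l=0$, we get $\phi(h\eta)=0$ unless $h\eta$ is a constant.

It remains to see that $\phi(1)=0$. For $n=0$ this is the hypothesis. For $n\ge1$ the polynomial $r^2-\frac m2\omega_1$ lies in $\cH_2$ and is congruent to $1$ modulo $J$. Hence $\phi(1)=\phi(r^2-\frac m2\omega_1)=0$.
\end{proof}

This solves \textbf{P2}.

\begin{theorem}
\label{main}
Let $m\ge1$ and $n\ge0$. The functional $\int_{SS}$ is nonzero and satisfies (i), (ii) and (iii). Every linear functional $\phi:\cP\to\mR$ that satisfies (i) and (iii) is a constant multiple of it, namely
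\[
\phi=\frac{\pi^n}{\sigma_m}\,\phi(\omega_1\cdots\omega_n)\int_{SS}.
\]
In particular, for every superdimension $M$, the integral $\int_{SS}$ is up to a constant the only element of $I_{m|2n}$ for which spherical harmonics of different degree are orthogonal.
\end{theorem}

\begin{proof}
The first statement is equation (\ref{top}) together with proposition \ref{exist}. The difference of the two sides of the displayed equation satisfies (i) and (iii), and it vanishes on $\omega_1\cdots\omega_n$ by (\ref{top}). It is zero by lemma \ref{key}.
\end{proof}

\begin{remark}
The hypotheses are linear in $\phi$, so uniqueness is necessarily up to a constant, as it is in \cite{CDS}. If $M\notin-2\mN$, the constant can be fixed by requiring $\phi(1)=2\pi^{M/2}/\Gamma(M/2)$, which gives the theorem of \cite{DES}. If $M\in-2\mN$ then $\int_{SS}1=0$, and this normalization is not available. The value (\ref{top}) on $\omega_1\cdots\omega_n$ is never zero, which is why no case distinction appears above.
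\end{remark}

\begin{remark}
For $M\notin-2\mN$, the redundancy of (ii) also follows at once from the Fischer decomposition of \cite{DS}. We are not aware of an earlier proof of it for $M\in-2\mN$. Two ingredients of our argument do occur in earlier work. The nonzero value (\ref{top}) is used in \cite{CDS} to construct a basis of $I_{m|2n}$, and $r^2-\frac m2\omega_1$ is a multiple of the polynomial $f_{1,0,0}$ of \cite{DES} for a single pair.
\end{remark}

\end{document}
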